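\documentclass[11pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{essinf}

\title[Extrapolation for $p$-elliptic operators]{A short proof of semigroup extrapolation for $p$-elliptic divergence form operators}
\author{Claude}
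\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Egert states that a $p$-elliptic divergence form operator, $p \geq 2$, generates a holomorphic semigroup on $\rL^q$ for all $q$ between $pd/(d-2)$ and its conjugate, with no loss in the angle, as soon as the form domain satisfies a Sobolev inequality. We prove this theorem in full by inserting two test functions into a weighted resolvent equation. The argument needs no $\rL^p$-contractivity, ultracontractivity or off-diagonal estimates, and no interpolation or extrapolation theorem for operators.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider an open set $O \subseteq \R^d$ and a measurable function $A: O \to \IC^{d \times d}$ that satisfies, almost everywhere and for some $0 < \lambda \leq \Lambda$,
\begin{align*}
 \Re (A\xi \mid \xi) \geq \lambda |\xi|^2, \qquad |A\xi| \leq \Lambda |\xi| \qquad (\xi \in \IC^d).
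\end{align*}
Let $V \subseteq \rW^{1,2}(O)$ encode Dirichlet, Neumann or mixed boundary conditions as in Section~\ref{Sec: V}, and let $L = -\Div(A \nabla\, \cdot)$ be the operator in $\rL^2(O)$ given by the form
\begin{align*}
 a(u,v) = \int_O (A \nabla u \mid \nabla v) \dd x \qquad (u,v \in V).
\end{align*}
Its numerical range has half-angle $\omega \coloneqq \sup_{u \in V} |\arg a(u,u)| < \pi/2$. The semigroup $T(z) = \e^{-zL}$ is therefore bounded holomorphic of angle $\pi/2 - \omega$ on $\rL^2(O)$, see \cite[Ch.~VI and IX]{Kato}.

For complex $A$ and $d \geq 3$, the semigroup need not act on $\rL^q(O)$ when $|1/2-1/q| > 1/d$, see \cite{HMM}. A larger range is available if $A$ is \emph{$p$-elliptic} for a given $p \in (1,\infty)$, meaning that
\begin{align*}
 \Delta_p(A) \coloneqq \essinf_{x \in O} \min_{|\xi| = 1} \Re (A(x) \xi \mid \cJ_p \xi) > 0,
\end{align*}
where
\begin{align}
\label{eq: Jp}
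 \cJ_p \xi \coloneqq \xi + \Big(1 - \frac{2}{p}\Big) \overline{\xi} = \frac{2}{p} \big(\xi + (p-2) \Re \xi \big).
\end{align}
This notion is due to Carbonaro--Dragi\v{c}evi\'c~\cite{CD} and Dindo\v{s}--Pipher~\cite{DP}. It strengthens a dissipativity condition of Cialdea--Maz'ya~\cite{CM}.

\subsection{Main results}

The purpose of this note is to give a short and elementary proof of the following result of Egert~\cite[Thm.~1]{Egert}. The two embedding properties in the statement are Sobolev inequalities on $V$, recalled in Section~\ref{Subsec: embedding}.

\begin{theorem}
\label{thm: main}
Suppose that $d \geq 3$ and that $A$ is $p$-elliptic. Let either $\eps > 0$ and $V$ have the embedding property, or $\eps = 0$ and $V$ have the homogeneous embedding property. If
\begin{align}
\label{eq: range}
 |1/2 - 1/q| \leq 1/d + (1 - 2/d)\,|1/2 - 1/p|,
\end{align}
then $(\e^{-\eps t}T(t))_{t \geq 0}$ extrapolates to a bounded holomorphic $C_0$-semigroup of angle $\pi/2 - \omega$ on $\rL^q(O)$.
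\end{theorem}

The proof is in Section~\ref{Sec: Extrapolation} and runs as follows. Say $2 \leq p \leq q \leq pd/(d-2)$. We rescale the equation $(\zeta + \eps + L)u = f$ to $|\zeta| = 1$ and pass to $v = wu$, where $w$ decays exponentially away from a point $y$. Testing with $v$ controls $\|v\|_2$. Testing with a regularization of $|v|^{p-2}v$ improves this to
\begin{align}
\label{eq: local}
 \|wu\|_q \lesssim \|wf\|_2 + \|wf\|_p.
\end{align}
H\"older's inequality and integration in $y$ then give $\|u\|_q \lesssim \|f\|_q$. The point is that only the first test sees the argument of $\zeta$. In the second one, the terms coming from $\zeta$ and $w$ are of lower order and their signs do not matter. This is why the $\rL^2$ angle is preserved and why no $\rL^p$ theory for $T$ has to be set up beforehand.

In particular, the second main result of \cite{Egert}, on which the original proof of Theorem~\ref{thm: main} is built, is not needed. For completeness, the appendix recovers it from the same test function. It holds in every dimension and requires no embedding property.

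\begin{theorem}
\label{thm: contractive}
Let either $\Delta_p(A) \geq 0$ and $|1/2-1/q| < |1/2-1/p|$, or $\Delta_p(A) > 0$ and $q \in \{p,p'\}$. Then $T$ extrapolates to a holomorphic $C_0$-semigroup of contractions on $\rL^q(O)$.
\end{theorem}

\subsection{Earlier proofs}

The proof in \cite{Egert} first obtains $\rL^p$-contractivity from Nittka's invariance criterion. A Nash argument and a dissipativity estimate then lead to $\rL^2 \to \rL^{pd/(d-2)}$ bounds. These are interpolated with $\rL^2$ off-diagonal estimates and summed over cubes. Stein interpolation gives holomorphy, and openness of $p$-ellipticity in $p$ gives the endpoints of \eqref{eq: range}. Independently, ter Elst, Haller-Dintelmann, Rehberg and Tolksdorf~\cite{EHRT} reached the same range on bounded sets with Lipschitz charts around the Neumann boundary. They also work with the resolvent equation. They prove weak reverse H\"older inequalities on interior and boundary balls by a Moser-type iteration, and then apply Shen's extrapolation theorem. Of these ingredients we retain a pointwise dissipativity inequality and a single Moser step.

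The individual devices used below are not new. Exponential conjugation is Davies' method~\cite{Davies}, and our integration in $y$ is a continuous form of the summation over cubes found in \cite{Davies, Egert}. Weighted estimates were used in \cite{LSV, ELSV} to gain the factor $d/(d-2)$ with a $q$-independent angle, starting from an already constructed quasi-contractive semigroup on $\rL^p$. Moser's technique~\cite{Moser} was adapted to $p$-elliptic equations in \cite{DP, EHRT}. Test functions of the form $\varphi(|v|)v$ are studied for complex coefficients in \cite{CM, CM2}, and absorption on a small level set is familiar from Brezis--Kato~\cite{BK}. Our contribution is the direct route through \eqref{eq: local}, along with a smooth regularization of the power function for which the classical chain rule suffices.

\section{Notation}

Inner products and the $\rL^q$--$\rL^{q'}$ pairing are written $(\cdot \mid \cdot)$ and are linear in the first entry, where $1/q + 1/q' = 1$. We write $\|\cdot\|_q$ for the norm of $\rL^q(O)$ and put $\|v\|_{1,2}^2 = \|v\|_2^2 + \|\nabla v\|_2^2$. The symbols $\wedge$ and $\vee$ denote minimum and maximum, and $\arg 0 = 0$. Let $\rS_\psi = \{z \neq 0 : |\arg z| < \psi\}$. A $C_0$-semigroup is \emph{bounded holomorphic of angle} $\psi_0$ if it extends holomorphically to $\rS_{\psi_0}$ and the extension is bounded on $\rS_\psi$ for each $\psi < \psi_0$.

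From the theory of sectorial forms \cite[Ch.~VI]{Kato} we use that the spectrum of $L$ lies in $\{z : |\arg z| \leq \omega\}$ and that $L^*$ is the operator given by $A^*$ and $V$. Its form has the same angle $\omega$.

\section{The form domain \texorpdfstring{$V$}{V}}
\label{Sec: V}

As in \cite{Egert}, the space $V$ is either $\rW^{1,2}(O)$ or the closure of $\rC_0^\infty(\R^d \setminus D)|_O$ in $\rW^{1,2}(O)$, where $D \subseteq \partial O$ is closed. No regularity or boundedness of $O$ is assumed.

\subsection{Invariance properties}

Only smooth operations on $V$ will be needed.

\begin{lemma}
\label{lem: invariance}
Let $w \in \rC^\infty(\R^d)$ be bounded with bounded gradient. Let $\Phi: \IC \to \IC$ be smooth as a map on $\R^2$, with bounded derivative $\Phi'$ and $\Phi(0) = 0$. If $v \in V$, then $wv \in V$ and $\Phi(v) \in V$, and their gradients are given by the product and chain rules.
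\end{lemma}

\begin{proof}
For $V = \rW^{1,2}(O)$ these are the classical rules. Both operations preserve $\rC_0^\infty(\R^d \setminus D)|_O$, so it remains to see that they are continuous on $\rW^{1,2}(O)$. This is clear for the first one. For the second one, let $v_k \to v$ in $\rW^{1,2}(O)$. Then
\begin{align*}
 \|\Phi(v_k) - \Phi(v)\|_{1,2} \leq \|\Phi'\|_\infty \|v_k - v\|_{1,2} + \|(\Phi'(v_k) - \Phi'(v)) \nabla v\|_2.
\end{align*}
By dominated convergence, the right-hand side tends to $0$ along every subsequence that converges almost everywhere, which suffices.
\end{proof}

\subsection{Embedding properties}
\label{Subsec: embedding}

Let $d \geq 3$ and $2^* = 2d/(d-2)$. The \emph{embedding property} is the inequality $\|v\|_{2^*} \lesssim \|v\|_{1,2}$ on $V$, and the \emph{homogeneous embedding property} is the inequality $\|v\|_{2^*} \lesssim \|\nabla v\|_2$ on $V$. In both cases of Theorem~\ref{thm: main} there is thus a constant $M$ with
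\begin{align}
\label{eq: Sobolev}
 \|v\|_{2^*}^2 \leq M \big(\|\nabla v\|_2^2 + \eps \|v\|_2^2 \big) \qquad (v \in V).
\end{align}

\section{\texorpdfstring{$\rL^p$}{Lp}-dissipativity}

The first lemma is known from \cite[Sec.~5]{CD}. It serves to reduce matters to $2 \leq p \leq q$.

\begin{lemma}
\label{lem: duality}
If $A$ is $p$-elliptic and $|1/2 - 1/q| \leq |1/2 - 1/p|$, then $A$ and $A^*$ are $q$-elliptic.
\end{lemma}

\begin{proof}
As a function of $\tau = 1 - 2/q$, the quantity $\Delta_q(A)$ is concave, because $\cJ_q \xi$ is affine in $\tau$. It is even, as one sees on replacing $\xi$ by $\ii \xi$. Hence $\Delta_q(A) = \Delta_{q'}(A) \geq \Delta_p(A)$. For $\eta = \cJ_q \xi$ we have $\cJ_{q'} \eta = (1-\tau^2)\xi$ and $|\eta| \geq (1-|\tau|)|\xi|$, so that
\[
 (1-\tau^2) \Re (A^* \xi \mid \cJ_q \xi) = \Re (A \eta \mid \cJ_{q'} \eta) \geq \Delta_p(A) (1-|\tau|)^2 |\xi|^2. \qedhere
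\]
\end{proof}

For $p \geq 2$ and $n \geq 1$ we regularize $s^{p/2-1}$ by the bounded function
\begin{align*}
 h_n(s) \coloneqq \bigg(\frac{1 + n s^2}{n + s^2}\bigg)^{(p-2)/4} \qquad (s \geq 0).
\end{align*}
The fraction is at most $1 \vee s^2$ and tends to $s^2$, whence
\begin{align}
\label{eq: hn}
 h_n(s)^2 \leq (1 \vee s)^{p-2}, \qquad \lim_{n \to \infty} s\, h_n(s) = s^{p/2}.
\end{align}

\begin{lemma}
\label{lem: dissipativity}
Let $p \geq 2$, let $A$ be $p$-elliptic and put $\kappa = \lambda \wedge \Delta_p(A)$. Let $v \in V$ and $h = h_n(|v|)$. For $k = 1,2$ we have $h^k v \in V$ and $|\nabla(h^k v)| \leq p h^k |\nabla v|$. Moreover, almost everywhere,
\begin{align*}
 \Re (A \nabla v \mid \nabla(h^2 v)) \geq \kappa h^2 |\nabla v|^2.
\end{align*}
\end{lemma}

\begin{proof}
Logarithmic differentiation gives
\begin{align}
\label{eq: log derivative}
 \frac{s h_n'(s)}{h_n(s)} = \frac{p-2}{2}\, m(s), \qquad m(s) \coloneqq \frac{s^2}{1/n+s^2} - \frac{s^2}{n+s^2} \in [0,1].
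\end{align}
Thus the smooth map $z \mapsto h_n(|z|)^k z$ has a bounded derivative, and Lemma~\ref{lem: invariance} applies. Write $v = \sigma |v|$ and $\nabla v = \sigma \xi$ with $|\sigma| = 1$, and let $m = m(|v|)$. The chain rule reads
\begin{align*}
 \nabla (h^k v) = \sigma h^k \Big(\xi + k m \frac{p-2}{2} \Re \xi \Big),
\end{align*}
which implies the upper bounds. For $k=2$ the bracket equals $(1-m) \xi + m \frac{p}{2} \cJ_p \xi$ by \eqref{eq: Jp}. Therefore
\[
 \Re (A \nabla v \mid \nabla(h^2 v)) \geq h^2 \Big((1-m) \lambda + m \frac{p}{2} \Delta_p(A)\Big) |\xi|^2 \geq \kappa h^2 |\nabla v|^2. \qedhere
\]
\end{proof}

\section{Extrapolation to a holomorphic semigroup}
\label{Sec: Extrapolation}

Theorem~\ref{thm: main} will follow from this resolvent estimate.

\begin{proposition}
\label{prop: resolvent}
Let $d \geq 3$ and let \eqref{eq: Sobolev} hold for some $\eps \geq 0$. Suppose that $A$ is $p$-elliptic, that $2 \leq p \leq q \leq r \coloneqq pd/(d-2)$ and that $0 < \theta < \pi - \omega$. Then
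\begin{align}
\label{eq: resolvent}
 \|(\zeta + \eps + L)^{-1} f\|_q \leq C |\zeta|^{-1} \|f\|_q
\end{align}
for all $\zeta \neq 0$ with $|\arg \zeta| \leq \theta$ and all $f \in \rL^2(O) \cap \rL^q(O)$. The constant $C$ depends only on $d$, $p$, $q$, $\lambda$, $\Lambda$, $\Delta_p(A)$, $M$ and $\theta + \omega$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on the listed parameters. Let $\rho = |\zeta|^{1/2}$. The dilation that replaces $O$ by $\rho O$ and $A$ by $A(\cdot/\rho)$ turns $L$ into $\rho^{-2}L$. It turns \eqref{eq: Sobolev} into the same inequality with $\rho^{-2}\eps$ in place of $\eps$, and it changes none of the parameters. Hence we may assume $|\zeta| = 1$. Let $f \neq 0$ and $u = (\zeta + \eps + L)^{-1}f \in V$.

\emph{Step 1: The weighted equation}. Put $c = (1 \wedge \lambda) \cos(\frac{\theta + \omega}{2})$ and $\delta = c/(4\Lambda)$. Both numbers lie in $(0,1]$. Fix $y \in \R^d$ and set
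\begin{align*}
 w(x) = \e^{-\delta \sqrt{1 + |x-y|^2}}, \qquad v = wu \in V, \qquad F = wf.
\end{align*}
The real vector field $b = \nabla w/w$ satisfies $|b| \leq \delta$. Given $\varphi \in V$, we test the equation for $u$ with $w \varphi \in V$ and find
\begin{align*}
 (\zeta + \eps)(v \mid \varphi) + \int_O \big(A (\nabla v - v b) \mid \nabla \varphi + \varphi b \big) \dd x = (F \mid \varphi).
\end{align*}
Consequently,
\begin{align}
\label{eq: weighted}
\begin{split}
 &\big|(\zeta + \eps)(v \mid \varphi) + a(v,\varphi)\big| \\
 &\qquad \leq \int_O |F| |\varphi| \dd x + \frac{c}{4} \int_O \big(|\nabla v| |\varphi| + |v| |\nabla \varphi| + |v| |\varphi| \big) \dd x.
\end{split}
\end{align}
In the next two steps we prove \eqref{eq: local}. For this purpose we may multiply $f$ by a constant so that $\|F\|_2 + \|F\|_p = 1$.

\emph{Step 2: Testing with $v$}. The complex numbers $\zeta \|v\|_2^2$ and $\eps \|v\|_2^2 + a(v,v)$ enclose an angle of at most $\theta + \omega < \pi$. Their moduli are at least $\|v\|_2^2$ and $\lambda \|\nabla v\|_2^2$. Projecting onto their bisector, we see that their sum has modulus at least $c \|v\|_{1,2}^2$. So \eqref{eq: weighted} with $\varphi = v$ gives $c\|v\|_{1,2}^2 \leq \|v\|_2 + \frac{c}{2} \|v\|_{1,2}^2$, and hence
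\begin{align}
\label{eq: L2}
 \|v\|_2 \leq 2/c.
\end{align}

\emph{Step 3: Testing with $h^2 v$}. Let $h = h_n(|v|)$ and take $\varphi = h^2 v$ in \eqref{eq: weighted}. We bound the modulus from below by the real part. Lemma~\ref{lem: dissipativity} and $\Re \zeta \geq -1$ yield
\begin{align*}
 \kappa \|h \nabla v\|_2^2 + \eps \|hv\|_2^2 \leq 2 \|hv\|_2^2 + p \|hv\|_2 \|h \nabla v\|_2 + \int_O h^2 |v| |F| \dd x.
\end{align*}
All terms are finite since $h$ is bounded. Distinguishing the cases $|F| \leq |v|$ and $|v| < |F|$, we get from \eqref{eq: hn} that
\begin{align*}
 h^2 |v| |F| \leq h^2 |v|^2 + |F|^2 + |F|^p.
\end{align*}
Young's inequality now gives $\|h \nabla v\|_2^2 + \eps \|hv\|_2^2 \lesssim \|hv\|_2^2 + 1$. Since $hv \in V$ and $|\nabla (hv)| \leq p h |\nabla v|$, we conclude from \eqref{eq: Sobolev} that
\begin{align}
\label{eq: Moser}
 \|hv\|_{2^*}^2 \leq C_0 \big(\|hv\|_2^2 + 1 \big) < \infty.
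\end{align}
Let $K \geq 1$. By \eqref{eq: L2}, the set $\{|v| > K\}$ has measure at most $(2/(cK))^2$. We use H\"older's inequality on this set and \eqref{eq: hn} on its complement to obtain
\begin{align*}
 \|hv\|_2^2 \leq \Big(\frac{2}{cK}\Big)^{4/d} \|hv\|_{2^*}^2 + K^{p-2} \Big(\frac{2}{c}\Big)^2.
\end{align*}
Fix $K$ such that $C_0 (2/(cK))^{4/d} \leq 1/2$. Then the first term can be absorbed in \eqref{eq: Moser}, and $\|hv\|_{2^*} \lesssim 1$ follows uniformly in $n$. As $n \to \infty$, we have $|hv|^{2^*} \to |v|^r$ pointwise, so $\|v\|_r \lesssim 1$ by Fatou's lemma. Together with \eqref{eq: L2} this gives $\|v\|_q \lesssim 1$, which is \eqref{eq: local}.

\emph{Step 4: Integration in $y$}. The function $w^{1/2}$ belongs to all Lebesgue spaces on $\R^d$, with norms independent of $y$. Since $2 \leq p \leq q$, the estimate \eqref{eq: local} and H\"older's inequality give $\|wu\|_q \lesssim \|w^{1/2} f\|_q$, that is,
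\begin{align*}
 \int_O \e^{-q \delta \sqrt{1+|x-y|^2}}\, |u(x)|^q \dd x \lesssim \int_O \e^{-\frac{q\delta}{2} \sqrt{1+|x-y|^2}}\, |f(x)|^q \dd x \qquad (y \in \R^d).
\end{align*}
We integrate over $y \in \R^d$ and obtain $\|u\|_q \lesssim \|f\|_q$ from Tonelli's theorem.
\end{proof}

What remains is the standard passage from resolvents to the semigroup.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Condition \eqref{eq: range} is the same for $p$ and $p'$, so by Lemma~\ref{lem: duality} we may assume $p \geq 2$. It then says that $r' \leq q \leq r$, where $r = pd/(d-2)$. For all such $q$ and all $\theta < \pi - \omega$ we have \eqref{eq: resolvent}. Indeed, if $q \geq 2$, then Lemma~\ref{lem: duality} allows us to use Proposition~\ref{prop: resolvent} with $p \wedge q$ in place of $p$. If $q < 2$, we apply this to $A^*$ and $q'$ and take adjoints.

Let $0 < \psi < \pi/2 - \omega$ and choose $\theta \in (\pi/2 + \psi, \pi - \omega)$. For $z \in \rS_\psi$, the Cauchy representation of holomorphic semigroups \cite[Sec.~II.4.a]{EN} states that on $\rL^2(O)$,
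\begin{align*}
 S(z) \coloneqq \e^{-\eps z} T(z) = \frac{1}{2 \pi \ii} \int_{\gamma} \e^{z \zeta} (\zeta + \eps + L)^{-1} \dd \zeta,
\end{align*}
where $\gamma$ is the upward oriented boundary of $\{\zeta \in \rS_\theta : |\zeta| > 1/|z|\}$. We have $|z \zeta| = 1$ on its arc and $\Re(z\zeta) \leq |z\zeta| \cos(\theta - \psi)$ on its two rays, where $\cos(\theta - \psi) < 0$. Hence $\int_\gamma |\e^{z\zeta}| |\zeta|^{-1} |\mathrm{d} \zeta|$ is bounded independently of $z$, and \eqref{eq: resolvent} gives
\begin{align*}
 |(S(z) f \mid g)| \leq C_\psi \|f\|_q \|g\|_{q'} \qquad (z \in \rS_\psi,\ f \in \rL^2 \cap \rL^q,\ g \in \rL^2 \cap \rL^{q'}).
\end{align*}
Thus the operators $S(z)$ extend to $\rL^q(O)$, are uniformly bounded there for $z \in \rS_\psi$, and inherit the semigroup law.

For $f,g$ as above, $(S(z)f \mid g)$ is holomorphic on $\rS_\psi$ and tends to $(f \mid g)$ as $z \to 0$. By density and the uniform bound, the same holds for all $f \in \rL^q(O)$ and $g \in \rL^{q'}(O)$. So $S$ is weakly holomorphic on $\rL^q(O)$, hence holomorphic, and the subspace $\bigcup_{t>0} S(t) \rL^q(O)$ is weakly dense, hence dense. On this subspace $S(z)$ converges strongly to the identity as $z \to 0$, because $S(z) S(t) f = S(z+t) f \to S(t) f$. The uniform bound extends the convergence to all of $\rL^q(O)$.
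\end{proof}

\section*{Appendix: Contractivity}

Nothing in this appendix is used for Theorem~\ref{thm: main}.

\begin{proof}[Proof of Theorem~\ref{thm: contractive}]
Since $\Delta_2(A) > 0$, the concavity and symmetry noted in the proof of Lemma~\ref{lem: duality} show that $A$ is $q$-elliptic. For small $|\alpha|$, so is $\e^{\ii \alpha} A$, whose semigroup is $(T(t \e^{\ii \alpha}))_{t \geq 0}$. It is therefore enough to show that $q$-ellipticity implies $\|T(t) f\|_q \leq \|f\|_q$ for $t>0$ and $f \in \rL^2(O) \cap \rL^q(O)$. Indeed, this gives contractivity on a sector, and the last paragraph of the previous proof applies. By Lemma~\ref{lem: duality} and duality we may assume $q \geq 2$.

Let $u = (1 + tL)^{-1} f$ and define $h_n$ with $q$ in place of $p$. By \eqref{eq: log derivative}, the function $G_n(s) = \int_0^s h_n(\tau)^2 \tau \dd \tau$ is convex. With $h = h_n(|u|)$, Lemma~\ref{lem: dissipativity} gives
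\begin{align*}
 \int_O \big(G_n(|f|) - G_n(|u|)\big) \dd x
 &\geq \int_O h^2 |u| \big(|f| - |u|\big) \dd x \\
 &\geq \Re (f - u \mid h^2 u) = t \Re a(u, h^2 u) \geq 0.
\end{align*}
By \eqref{eq: hn} we have $0 \leq G_n(s) \leq s^2 + s^q$ and $G_n(s) \to s^q/q$. Fatou's lemma for $u$ and dominated convergence for $f$ yield $\|u\|_q \leq \|f\|_q$. Finally, $T(t) f = \lim_{k \to \infty} (1 + tL/k)^{-k} f$ in $\rL^2(O)$, see \cite[Sec.~IX.1]{Kato}, and another application of Fatou's lemma completes the proof.
\end{proof}

\end{document}
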